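\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\VB}{\mathcal{VB}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cour}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Multiplicative Dirac structures by rescaling]{Multiplicative Dirac structures by rescaling and parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Ortiz's theorem that multiplicative Dirac structures on a source simply connected Lie groupoid are in bijection with morphic Dirac structures on its Lie algebroid. The Dirac structure on the groupoid is constructed by parallel transport along the source fibers. Its isotropy and its integrability both follow from one rescaling identity. The proof uses no tangent lifts of Dirac structures, no graded geometry, and no integration theorem for Lie algebroids, their morphisms or $\VB$-algebroids.
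\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a manifold $P$, the bundle $\TT P=TP\oplus T^*P$ carries the pairing and the Courant bracket
\[
\langle (X,\alpha),(Y,\beta)\rangle=\alpha(Y)+\beta(X),\qquad
\Cour{(X,\alpha),(Y,\beta)}=([X,Y],\Lie_X\beta-i_Yd\alpha).
\]
A \textbf{Dirac structure} \cite{C} is an isotropic subbundle of rank $\dim P$ whose sections are closed under the bracket. If $G$ is a Lie groupoid with Lie algebroid $A$, then $\TT G$ is a Lie groupoid with Lie algebroid $\TT A$. Following Ortiz \cite{O}, a Dirac structure on $G$ is \textbf{multiplicative} if it is a subgroupoid of $\TT G$, and a Dirac structure on $A$ is \textbf{morphic} if it is a double vector subbundle and a subalgebroid of $\TT A$.

The main theorem of \cite{O} states that, for source simply connected $G$, the Lie functor is a bijection between these two classes. It contains the integration of Lie bialgebroids \cite{MX2}, of IM-$2$-forms \cite{BCWZ} and of morphic foliations \cite{H,JO}. We know of two earlier proofs.

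\begin{itemize}
\item[i)] \textit{Tangent lifts and $\VB$-groupoids.} Ortiz proves by a bracket computation that the Courant tensor of a Lagrangian subgroupoid is multiplicative, and he differentiates this tensor using the tangent lift of Dirac structures. For the existence of the subgroupoid he appeals to Bursztyn, Cabrera and del Hoyo \cite[\S4]{BCH}. This is a substantial step, because a Lie subalgebroid need not in general integrate to a subgroupoid. It rests on the integrability of subalgebroids, on Lie's second theorem, and on the description of vector bundles as actions of the monoid $(\R,\cdot)$ given in \cite{GR}.

\item[ii)] \textit{Graded geometry.} Li-Bland \cite[Chapter 5]{LB} obtains a correspondence for general multiplicative Courant algebroids by translating the problem into the language of symplectic $NQ$-manifolds of degree $2$ and integrating there.
\end{itemize}
The later classification by Dirac bialgebroids \cite{J} takes Ortiz's theorem as an input.

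The purpose of this paper is to prove the theorem, including the existence of the subgroupoid, from the Frobenius theorem and linear ordinary differential equations. We keep Ortiz's idea of viewing the Courant tensor as a multiplicative function, and we replace the machinery around it by two observations. The first is that the pairing and the Courant tensor are natural, and linear in the $1$-forms involved, so that they obey an evident identity under dilation towards a submanifold. At order zero along the graph of the multiplication, this identity says that the two tensors are multiplicative. At order one along the units, it computes their derivatives. The second observation is that the subalgebroid defines a flat connection along the source fibers of $G$ on a subquotient of $\TT G$. The subgroupoid is obtained by parallel transport of its units, so it is an embedded subbundle by construction.

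Several ingredients have antecedents. The right-invariant foliation of a subalgebroid is used by Moerdijk and Mr\v{c}un \cite{MM}. Closest to our construction, del Hoyo and L\'opez Garcia \cite[\S7]{HL} note that this foliation is linear for a $\VB$-subalgebroid, and use this to control its holonomy. The relation between linear foliations and flat partial connections is in \cite{JO,DJO}. Linearization by dilations is a standard device; see \cite{BBLM} and \cite[Appendix B]{FM} for its use in Dirac geometry. Corollary \ref{cor:zero} is the known fact that $TN\oplus TN^\circ$ is a Dirac structure with support, in the sense of \cite{BIS}, and its use for the graph of the multiplication follows the viewpoint of \cite{LS}. The frames in Proposition \ref{prop:diff} play the role of Mackenzie's star and core sections \cite{M2}.

Section \ref{sec:tangent} recalls the structures that enter the statement and proves the rescaling identity. Section \ref{sec:defs} contains the definitions, and Section \ref{sec:main} the proof of the theorem. In Section \ref{sec:final} we record what the argument gives when the source fibers are only connected.

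\subsection{Notation and conventions}

Throughout, $G$ is a Lie groupoid over $M\subseteq G$, with source $s$, target $t$, and multiplication $m$ defined on $G_{(2)}=\{(g,h)\mid s(g)=t(h)\}$. Only $M$ and the source fibers need be Hausdorff. The Lie algebroid of a Lie groupoid $H$ is denoted by $AH$. It is the kernel of the differential of the source map along the units, with the bracket of right-invariant vector fields. We write $A=AG$. Simply connected spaces are connected, and $TN^\circ$ is the conormal bundle of a submanifold $N$.

\section{Tangent and cotangent structures}\label{sec:tangent}

\subsection{The groupoid $\TT G$ and its algebroid}\label{ssec:kappa}

We quote two classical facts, both of which are needed to state the theorem; see \cite{CDW,MX1,MX2} or \cite[Chapters 9 and 11]{M}.

First, $\TT G$ is a Lie groupoid whose space of units is $TM\oplus TM^\circ\cong TM\oplus A^*$. Its structure maps are vector bundle maps over those of $G$, and its source $\bs$ and target $\bt$ are fiberwise onto. The product is $(X,\alpha)(Y,\beta)=(Tm(X,Y),\alpha\circ\beta)$, where
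\begin{equation}\label{eq:product}
(\alpha\circ\beta)(Tm(X',Y'))=\alpha(X')+\beta(Y')\quad\text{for $(X',Y')$ tangent to $G_{(2)}$.}
\end{equation}
In particular, the projection $p:\TT G\to G$ and the scalar multiplications of $\TT G$ are groupoid morphisms.

Second, $\TT A$ is a Lie algebroid over $TM\oplus A^*$, and there is an isomorphism of Lie algebroids over $TM\oplus A^*$,
\[
\kappa:A(\TT G)\longrightarrow \TT A,
\]
written $j_G^{-1}\oplus j'_G$ in \cite{O}. Its tangent part is the restriction of the canonical involution of $TTG$. Its cotangent part is the Tulczyjew map $TT^*G\to T^*TG$, followed by restriction of covectors to $A\subseteq TG$.

We write $\kappa$ in coordinates. Near a unit, choose a chart $(x,y)$ of $G$ onto $\R^d\times\R^n$ in which $M=\{y=0\}$ and $s(x,y)=x$. Let $(x,y;v,w,\xi,\eta)$ denote the element $(v\,\partial_x+w\,\partial_y,\ \xi\,dx+\eta\,dy)$ at $(x,y)$. The units of $\TT G$ are given by $y=w=\xi=0$. We also use $(x,y)$ as coordinates on $A$, for the vector $y\,\partial_y$ at $(x,0)$.

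Let $\zeta\in A(\TT G)$ be based at $(x,0;v,0,0,\eta)$, and denote its components by dots, so that $\dot x=\dot v=0$. At the point $(x,\dot y)$ of $A\subseteq TG$, the canonical involution yields the vector with components $(v,0,0,\dot w)$, and the Tulczyjew map yields the covector $\dot\xi\,dx+\dot\eta\,dy+\eta\,dw$. Both are written in the coordinates $(x,y,v,w)$ of $TG$, in which $A=\{y=v=0\}$. Hence
\begin{equation}\label{eq:kappa}
\kappa(\zeta)=(x,\dot y;\,v,\dot w,\dot\xi,\eta).
\end{equation}
The right-hand side does not change if we add to $\zeta$ a vector tangent to the units.

\subsection{Rescaling along a submanifold}

For sections $a_i$ of $\TT P$, put
\[
\mu_2(a_1,a_2)=\langle a_1,a_2\rangle,\qquad
\mu_3(a_1,a_2,a_3)=\langle\Cour{a_1,a_2},a_3\rangle .
\]
For a subbundle $L\subseteq\TT P$, let $L^{\oplus k}$ be its $k$-fold Whitney sum. Then $\mu_2$ defines a function $\mu_2^L$ on $L^{\oplus2}$. If $L$ is isotropic, that is, $\mu_2^L=0$, the Leibniz rule shows that $\mu_3$ is $C^\infty(P)$-trilinear on sections of $L$. It then defines a function $\mu_3^L$ on $L^{\oplus3}$, the \textbf{Courant tensor}. Thus $L$ is a Dirac structure if and only if it has rank $\dim P$ and $\mu_2^L$ and $\mu_3^L$ vanish. We treat the two functions together: \emph{a statement about $\mu_k^L$ is made for $k=2$, and also for $k=3$ if $L$ is isotropic.}

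Take $P=\R^d\times\R^n$ and $N=\{y=0\}$. Call a smooth family $a^\eps=(v^\eps,w^\eps,\xi^\eps,\eta^\eps)$, $\eps\in\R$, of sections of $\TT P$ \textbf{adapted} if $a^0$ takes values in $TN\oplus TN^\circ$ along $N$. This means that $w^\eps(x,\eps y)$ and $\xi^\eps(x,\eps y)$ vanish at $\eps=0$. Therefore the rescaled family
\begin{equation}\label{eq:tilde}
\tilde a^\eps(x,y):=\bigl(v^\eps,\ \eps^{-1}w^\eps,\ \eps^{-1}\xi^\eps,\ \eta^\eps\bigr)(x,\eps y)
\end{equation}
extends to $\eps=0$ as a smooth function of $(\eps,x,y)$.

\begin{lemma}\label{lem:scale}
For $k=2,3$ and adapted families $a_1^\eps,\dots,a_k^\eps$,
\begin{equation}\label{eq:scale}
\mu_k(a_1^\eps,\dots,a_k^\eps)(x,\eps y)=\eps\,\mu_k(\tilde a_1^\eps,\dots,\tilde a_k^\eps)(x,y).
\end{equation}
\end{lemma}

\begin{proof}
For $\eps\neq0$, the section $\tilde a^\eps$ is obtained by pulling $a^\eps$ back along the diffeomorphism $(x,y)\mapsto(x,\eps y)$ and dividing its $1$-form by $\eps$. Now $\mu_k$ commutes with diffeomorphisms, and each of its terms contains exactly one of the $1$-forms. The case $\eps=0$ follows by continuity.
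\end{proof}

Taking constant families and $\eps=0$ in a submanifold chart gives the following.

\begin{corollary}\label{cor:zero}
Let $N$ be an embedded submanifold of any manifold $P$. If local sections $a_i$ of $\TT P$ take values in $TN\oplus TN^\circ$ along $N$, then $\mu_k(a_1,\dots,a_k)$ vanishes on $N$.
\end{corollary}

\section{Dirac groupoids and Dirac algebroids}\label{sec:defs}

\subsection{Multiplicative Dirac structures}\label{ssec:mult}

\begin{definition}
A \textbf{$\VB$-subgroupoid} of $\TT G$ is a vector subbundle $L\to G$ that is also a subgroupoid over a vector subbundle $E\to M$ of $TM\oplus A^*$. A Dirac structure on $G$ is \textbf{multiplicative} if it is a $\VB$-subgroupoid.
\end{definition}

The map $\bs:L_g\to E_{s(g)}$ is onto when $g$ is a unit. It is then onto for every $g$ by a dimension count, since right multiplication by $0_g$ identifies its kernels at $t(g)$ and at $g$. So $L$, and likewise $L^{\oplus k}$ with componentwise operations, is a Lie groupoid whose source fibers are affine bundles over those of $G$. In particular, these groupoids are source connected if $G$ is. An element of $A(L^{\oplus k})$ is a $k$-tuple of elements of $AL$ lying over the same point of $A$.

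\subsection{Morphic Dirac structures}\label{ssec:morph}

\begin{definition}
A \textbf{$\VB$-subalgebroid} of $\TT A$ is a vector subbundle $B\to A$ that is also a Lie subalgebroid over a vector subbundle $E\to M$ of $TM\oplus A^*$. A Dirac structure on $A$ is \textbf{morphic} if it is a $\VB$-subalgebroid.
\end{definition}

For $e\in E_x$, let $B_e$ be the fiber of $B\to E$. The linear projection $B_e\to A_x$ is onto. Indeed, this holds for $e=0$ because $B$ contains the zero section of $\TT A\to A$. It therefore holds for small $e$, and then for all $e$ by scalar multiplication in $B\to A$.

\section{Infinitesimal description of multiplicative Dirac structures}\label{sec:main}

For Lagrangian $L$, the identities in the next two propositions are those of \cite[\S5]{O}. Here both are read off from Lemma \ref{lem:scale}.

\subsection{The tensors of a $\VB$-subgroupoid}

\begin{proposition}\label{prop:cocycle}
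If $L\subseteq\TT G$ is a $\VB$-subgroupoid, then $\mu_k^L:L^{\oplus k}\to(\R,+)$ is a groupoid morphism. In particular, it vanishes on the units.
\end{proposition}

\begin{proof}
Write $\overline{(X,\alpha)}=(X,-\alpha)$. Applying the bar to all the arguments of $\mu_k$ changes its sign. Consider
\[
N=\{(g,h,gh)\}\subseteq G^3,\qquad L'=L\times L\times\overline L\subseteq\TT(G^3).
\]
The triples $(a,b,\overline{ab})$, with $a,b\in L$ composable, form a vector subbundle $R$ of $L'|_N$, and $R\subseteq TN\oplus TN^\circ$ by \eqref{eq:product}. Every element of $R$ extends to a local section of $L'$ with values in $R$ along $N$. So $\mu_k^{L'}$ vanishes on $R^{\oplus k}$ by Corollary \ref{cor:zero}. Evaluating the same tensor on sections pulled back from the three factors, we get
\[
\mu_k^L(a_1,\dots,a_k)+\mu_k^L(b_1,\dots,b_k)-\mu_k^L(a_1b_1,\dots,a_kb_k)=0.\qedhere
\]
\end{proof}

\subsection{The Lie algebroid of a $\VB$-subgroupoid}

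\begin{proposition}\label{prop:diff}
Let $L\subseteq\TT G$ be a $\VB$-subgroupoid. Then $L_A:=\kappa(AL)$ is a $\VB$-subalgebroid of $\TT A$, the bundles $L_A\to A$ and $L\to G$ have the same rank, and
\begin{equation}\label{eq:diff}
d\mu_k^L(\zeta_1,\dots,\zeta_k)=\mu_k^{L_A}(\kappa\zeta_1,\dots,\kappa\zeta_k)
\quad\text{for }(\zeta_1,\dots,\zeta_k)\in A(L^{\oplus k}).
\end{equation}
\end{proposition}

The case $k=2$ shows that $L_A$ is isotropic if $L$ is, so the case $k=3$ makes sense.

\begin{proof}
Since $AL$ is a Lie subalgebroid over the units $E$ of $L$, so is $L_A$. The remaining claims are local over $M$. In a chart as in \S\ref{ssec:kappa}, choose a frame $(b_i,c_j)$ of $L$ such that the $b_i$ restrict on $M$ to a frame of $E$. It gives coordinates $(x,y;\lambda,\nu)$ on $L$ in which $E=\{y=0,\ \nu=0\}$. For constants $(\lambda,\nu)$, consider the adapted family
\[
a^\eps=\sum_i\lambda_ib_i+\eps\sum_j\nu_jc_j .
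\]
Fix $(x,y)\in A$. The curve $\gamma(\eps)=a^\eps(x,\eps y)$ in $L$ has coordinates $(x,\eps y;\lambda,\eps\nu)$. Let $\zeta$ be the component in $AL$ of
\[
\dot\gamma(0)\in TL|_E=TE\oplus AL.
\]
As $(\lambda,\nu)$ varies, $\zeta$ runs exactly once through the elements of $AL$ lying over $(x,y)$. Comparing \eqref{eq:kappa} with \eqref{eq:tilde} gives
\[
\kappa(\zeta)=\tilde a^0(x,y).
\]
This is linear in $(\lambda,\nu)$ and smooth in $(x,y)$. As $\kappa$ is injective, $L_A\to A$ is a vector subbundle of the same rank as $L$, and each $\tilde a^0$ is a section of it.

Now insert $k$ such families in \eqref{eq:scale} and differentiate at $\eps=0$. The right-hand side gives $\mu_k^{L_A}(\kappa\zeta_1,\dots,\kappa\zeta_k)$. The left-hand side gives $d\mu_k^L(\dot\gamma_1(0),\dots,\dot\gamma_k(0))$, which equals $d\mu_k^L(\zeta_1,\dots,\zeta_k)$ because $\mu_k^L$ vanishes on $E^{\oplus k}$.
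\end{proof}

\subsection{Integration by parallel transport}

\begin{proposition}\label{prop:int}
Let $G$ be source simply connected. Every $\VB$-subalgebroid $B\subseteq\TT A$ equals $L_A$ for a unique $\VB$-subgroupoid $L\subseteq\TT G$.
\end{proposition}

\begin{proof}
Identify $B\to E$ with a subalgebroid of $A(\TT G)$ through $\kappa$. Since $\bt$ is fiberwise onto, $W=\bt^{-1}(E)$ is a vector subbundle of $\TT G\to G$. Right translation $r_a$ in $\TT G$ defines
\[
D_a=Tr_a(B_{\bt(a)}),\qquad a\in W.
\]
The spaces $D_a$ are spanned by the right-invariant vector fields of those sections of $A(\TT G)$ that take values in $B$ along $E$. Because $B$ is a subalgebroid, these vector fields are tangent to $W$ and closed under the bracket. So $D$ is an involutive distribution on $W$, and its leaves lie in the fibers of $\bs$. It has two further properties.
\begin{itemize}
\item[(a)] $Tp(D_a)=\ker T_{p(a)}s$. This holds because $p$ is a groupoid morphism and the maps $B_e\to A_x$ are onto (\S\ref{ssec:morph}).
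\item[(b)] $D$ is invariant under multiplication by any scalar $\lambda\neq0$. Indeed, this map is a groupoid automorphism of $\TT G$. By \eqref{eq:kappa} it induces multiplication by $\lambda$ in $\TT A\to A$, which preserves $B$.
\end{itemize}

\smallskip
\noindent\emph{The connection.} By (a), the vertical part $D_a\cap\ker Tp$ is a subspace $K_a\subseteq W_{p(a)}$ of constant dimension, depending smoothly on $a$. By (b), $K_{\lambda a}=K_a$. Letting $\lambda\to0$, we see that $K_a$ depends only on $p(a)$, and so defines a vector subbundle $K\subseteq W$.

The quotient map $\pi:W\to W/K$ is a submersion whose fibers are connected and tangent to $D$. Hence $D$ is the preimage of an involutive distribution on $W/K$, which projects isomorphically onto $\ker Ts$ at each point. This is a flat connection on $W/K$ along the source fibers of $G$. It is linear, since by (b) its local coefficients are homogeneous of degree one in the fiber variable, and they are smooth at the origin.

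\smallskip
\noindent\emph{The subbundle.} Let $e\in E_x$. As $s^{-1}(x)$ is simply connected, $\pi(e)$ extends to a unique parallel section $\sigma_e$ of $W/K$ over $s^{-1}(x)$. The leaf of $D$ through $e$ is
\[
\F(e)=\pi^{-1}(\operatorname{im}\sigma_e).
\]
Consider the bundle map
\[
\sigma:s^*E\longrightarrow W/K,\qquad (g,e)\longmapsto\sigma_e(g).
\]
It is smooth, because a piecewise smooth path from $s(g)$ to $g$ in the source fiber can locally be chosen to depend smoothly on $g$ (cover one such path by finitely many submersion charts of $s$). It is injective, because the leaves $\F(e)\subseteq\bs^{-1}(e)$ are disjoint. Therefore
\[
L:=\pi^{-1}(\operatorname{im}\sigma)=\bigcup_{e\in E}\F(e)
\]
is a vector subbundle of $\TT G$.

\smallskip
\noindent\emph{The groupoid structure.} Let $a\in L$. Then $\bs(a),\bt(a)\in E$ and $a\in\F(\bs(a))$. Right translations preserve $D$, so they carry leaves onto leaves, and
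\[
\F(\bt(a))\,a=\F(\bs(a)).
\]
Thus $L$ is closed under products. Since $\bs(a)$ belongs to the right-hand side, we also get $a^{-1}\in\F(\bt(a))\subseteq L$. So $L$ is a $\VB$-subgroupoid over $E$. Its source fibers are the leaves $\F(e)$, whence $AL=D|_E=B$.

\smallskip
\noindent\emph{Uniqueness.} Let $L'$ be a $\VB$-subgroupoid with $AL'=B$. Its source fibers are connected (\S\ref{ssec:mult}), pass through $E$, and are tangent to $D$ by right invariance. Hence $L'\subseteq L$. Both bundles have the rank of $B\to A$, so $L'=L$.
\end{proof}

\subsection{The correspondence}

\begin{theorem}[Ortiz \cite{O}]\label{thm:main}
If $G$ is a source simply connected Lie groupoid and $A$ is its Lie algebroid, then $L\mapsto L_A=\kappa(AL)$ is a bijection from the multiplicative Dirac structures on $G$ to the morphic Dirac structures on $A$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:diff} and \ref{prop:int}, the map $L\mapsto L_A$ is a rank-preserving bijection from $\VB$-subgroupoids of $\TT G$ to $\VB$-subalgebroids of $\TT A$. Since $\dim G=\dim A$, it remains to show, first for $k=2$ and then for $k=3$, that $\mu_k^L=0$ if and only if $\mu_k^{L_A}=0$.

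If $\mu_k^L=0$, then $\mu_k^{L_A}=0$ by \eqref{eq:diff}. Conversely, if $\mu_k^{L_A}=0$, then $d\mu_k^L$ vanishes on $A(L^{\oplus k})$ by \eqref{eq:diff}. By Proposition \ref{prop:cocycle}, right translations change $\mu_k^L$ by constants, so $d\mu_k^L$ vanishes on every vector tangent to a source fiber of $L^{\oplus k}$. Each source fiber is connected and contains a unit, where $\mu_k^L$ is zero. Hence $\mu_k^L=0$.
\end{proof}

\section{Conclusions and final remarks}\label{sec:final}

Propositions \ref{prop:cocycle} and \ref{prop:diff} make no assumption on $G$. So they also show that a multiplicative Dirac structure on an arbitrary Lie groupoid differentiates to a morphic one, as in \cite{O}.

Beyond connectedness, the hypothesis on the source fibers was used only once, to extend $\pi(e)$ to a parallel section. The proof therefore covers every source connected groupoid. In the next statement, $E$, $W$, $K$ and $\pi$ are associated with a morphic Dirac structure as in the proof of Proposition \ref{prop:int}.

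\begin{corollary}
Let $G$ be source connected. A morphic Dirac structure on $A$ comes from a multiplicative Dirac structure on $G$, necessarily unique, if and only if for every $x\in M$ the holonomy representation of $\pi_1(s^{-1}(x),x)$ on $(W/K)_x$ fixes $\pi(E_x)$ pointwise.
\end{corollary}

\begin{proof}
If the holonomy condition holds, the sections $\sigma_e$ exist, and the proofs of Proposition \ref{prop:int} and Theorem \ref{thm:main} apply unchanged. Conversely, suppose that $L$ exists and let $e\in E_x$. The source fiber of $L$ over $e$ is an affine bundle over $s^{-1}(x)$, so it has a global section through $e$. This section is tangent to $D$, and its image under $\pi$ is a global parallel section through $\pi(e)$.
\end{proof}

\end{document}
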